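# Finite time blowup of small data smooth solutions to the relativistic membrane system on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relativistic membrane system satisfies the null condition, and its small smooth solutions are global on $\mathbb R^d$ and on $\mathbb R^2\times\mathbb T$. We prove that this fails when all directions are periodic. On $\mathbb T^d$ with $d\ge2$, in every codimension $q\ge4$, each $C^\infty$ neighborhood of zero contains a nonempty open set of data whose solutions blow up in finite time. An arbitrarily weak transverse oscillation of the membrane makes two plane waves drift according to an averaged transport equation. We show that this equation concentrates their energy until the membrane folds over.

**Keywords.** Blowup, small data, relativistic membrane, null condition, averaging, energy cascade

**2020 Mathematics Subject Classification.** 35L72, 35B44, 35B34, 37K45

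## 1. Background and main results

This paper concerns the relativistic membrane system on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$,

$$
\left\{\begin{aligned}
&\sum_{\alpha,\beta=0}^d g^{\alpha\beta}\partial^2_{\alpha\beta}\phi=0,\qquad g_{\alpha\beta}=\eta_{\alpha\beta}+\partial_\alpha\phi\cdot\partial_\beta\phi,\\
&(\phi,\partial_t\phi)(0,x)=(\phi_{(0)},\phi_{(1)})(x).
\end{aligned}\right.\tag{1.1}
$$

Here $\phi$ takes values in $\mathbb R^q$, $\eta=\mathrm{diag}(-1,1,\dots,1)$, and $(g^{\alpha\beta})$ is the inverse of $(g_{\alpha\beta})$. The equation says that the graph of $\phi$ is a timelike submanifold of $\mathbb R\times\mathbb T^d\times\mathbb R^q$ with zero mean curvature. For small $\partial\phi$ it reads

$$
\Box\phi=-\sum_{\alpha,\beta}(\partial^\alpha\phi\cdot\partial^\beta\phi)\,\partial^2_{\alpha\beta}\phi+O(|\partial\phi|^4|\partial^2\phi|).\tag{1.2}
$$

There is no quadratic term, and the cubic term satisfies the null condition in every direction. Small smooth solutions are known to be global in the following settings.

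(1) **Euclidean space.** This is due to Brendle [4], Lindblad [12], and Allen, Andersson and Isenberg [1], who treat arbitrary codimension.

(2) **The product $\mathbb R^2\times\mathbb T$.** Hou, Tao and Yin [7, 8] proved global existence and scattering for a class of systems which contains (1.2), up to its higher order terms.

(3) **The circle.** For $d=1$, the tangent vectors of (1.1) in conformal coordinates are transported without change. Small periodic solutions therefore stay small, although they do not decay.

The proofs of (1) and (2) combine the null structure with dispersion, while (3) uses the structure alone. It is natural to ask whether the structure alone also prevents blowup for $d\ge2$. Our main result shows that it does not.

**Theorem 1.1.** *Let $d\ge2$ and $q\ge4$. For all $N\in\mathbb N$, $\varepsilon_0>0$ and $\Gamma>1$ there are data $\phi_{(0)},\phi_{(1)}\in C^\infty(\mathbb T^d;\mathbb R^q)$ with*

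$$\|\phi_{(0)}\|_{H^{N+1}}+\|\phi_{(1)}\|_{H^N}\le\varepsilon_0$$

*and with the following properties.*

*(i) The smooth solution of (1.1) has a finite lifespan $T_*$, and*

$$\lim_{t\uparrow T_*}\|\nabla\phi(t)\|_{L^\infty(\mathbb T^d)}=\infty .$$

*(ii) Statement (i) holds for all smooth data in some $H^{d+5}\times H^{d+4}$ neighborhood of $(\phi_{(0)},\phi_{(1)})$.*

*(iii) The graph of $\phi$ extends beyond $T_*$ as a smooth immersed timelike submanifold with zero mean curvature, whose normal velocity $\mathbf v$ satisfies $(1-|\mathbf v|^2)^{-1}>\Gamma$ at some point.*

**Remark 1.1.** The restriction $d\ge2$ is necessary, by (3). The case $d=2$, $q=8$ is the bosonic membrane of eleven-dimensional theory, wrapped on a torus. The proof applies to any rectangular torus. The nearby data in (ii) need have no symmetry.

**Remark 1.2.** At time $T_*$ the slope becomes infinite and the membrane stops being a graph. We do not claim that the immersed submanifold is singular at that time. Part (iii) shows that the instability is nevertheless geometric: arbitrarily small data accelerate part of the membrane arbitrarily close to the speed of light.

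**Remark 1.3.** The construction uses four normal directions. The cases $q\le3$ are not settled here. In particular, we leave open the scalar membrane equation and the potential flow of a Chaplygin gas on $\mathbb T^d$.

**Remark 1.4.** The singularity results for membranes and strings that we know of, such as [2, 6, 15], concern solutions far from a flat one. For Hamiltonian equations on tori, the energy cascades of [5, 13] give large but finite growth of Sobolev norms from small data. Blowup from small data under confinement is the content of the anti-de Sitter instability conjecture [3]. Moschidis [14] proved it for massless Vlasov matter, with smallness measured in a low regularity norm. In Theorem 1.1 the data are small in every prescribed Sobolev norm. We are not aware of an earlier result of this kind for (1.1).

We next describe the proof. The solutions have the form

$$\phi=\big(\sqrt\varepsilon F\cos x_2,\ \sqrt\varepsilon F\sin x_2,\ z_1,\ z_2\big),$$

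where $F,z_1,z_2$ depend only on $(t,x_1)$. For $\varepsilon=0$ this is a time-periodic string, on which $F$ solves a Klein–Gordon equation. There are three difficulties.

**• The amplification must be unbounded.** Small data have to be amplified by a large factor, and estimates uniform over the required time are hard to obtain. We avoid them by separating two amplitudes. The size $\delta$ of $(z_1,z_2)$ is fixed first, and $\varepsilon$ tends to zero afterwards. On the time scale $\varepsilon^{-1}$ the string then follows an averaged equation, which is needed only on a finite interval.

**• Dispersion can stop the cascade.** In general the averaged equation disperses the waves faster than it compresses them. We polarize the right-moving wave along $z_1$ and the left-moving wave along $z_2$, and we make both antiperiodic. This removes the dispersion exactly. Their common energy density $e$ then solves

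$$\partial_\tau e+w\,\partial_Ue+2(\partial_Uw)\,e=0,\tag{1.3}$$

where the velocity $w$ is a nonlocal function of $e$.

**• The averaged equation is not explicit.** To leading order, (1.3) is the $\mu$-Hunter–Saxton equation of Khesin, Lenells and Misiołek [10], but the corrections cannot be neglected over long times. We use instead one conservation law of the exact averaged equation. It shows that $w$ is uniformly concave on any interval where $e$ vanishes, and this forces $e$ to become large next to that interval.

The invariant norm in Section 3 is based on Krein's positivity argument for periodic Hamiltonian systems [11]. The changes of variables in Section 4 are those of classical averaging theory [16].

**Notations.**

- $\langle\cdot\rangle$ is the mean value over a period. A subscript indicates the variable.
- $\hat e_n$ is the $n$-th Fourier coefficient of $e$.
- $u=s-\sigma$ and $v=s+\sigma$, with $\sigma\in\mathbb T$.
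- A vector $X=(t,x_1,z_1,z_2)\in\mathbb R^{1+3}$ is listed by its components $(X^-,X^+,z_1,z_2)$, where $X^\pm=t\pm x_1$. Thus $X\cdot\tilde X=-\frac12(X^-\tilde X^++X^+\tilde X^-)+z_1\tilde z_1+z_2\tilde z_2$.
- $\mathcal X=H^1(\mathbb T;\mathbb R^{1+3})^2$ and $\mathcal Y^j=H^j(\mathbb T)\times H^{j-1}(\mathbb T)$.
- The constant in $O_m(\cdot)$ may depend on $m$, and is locally uniform for $m>0$.

Section 2 reduces (1.1) to a semilinear system on the circle. Section 3 studies the Klein–Gordon equation, Section 4 proves the averaging theorem, and Section 5 analyzes the averaged equation. Theorem 1.1 is proved in Section 6.

## 2. Preliminaries

### 2.1 A one-dimensional reduction

Let $m>0$ and $R=(1+4\varepsilon m^2F^2)^{1/2}$. Consider the system

$$
\left\{\begin{aligned}
X_{uv}&=-\varepsilon m^2R^{-2}\big((F^2)_vX_u+(F^2)_uX_v\big),\\
F_{uv}&=2m^2R^{-2}F\,(X_u\cdot X_v-\varepsilon F_uF_v),
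\end{aligned}\right.\tag{2.1}
$$

where $F$ and $dX$ are $2\pi$-periodic in $\sigma$, together with the constraints

$$X_u\cdot X_u+\varepsilon F_u^2=0,\qquad X_v\cdot X_v+\varepsilon F_v^2=0.\tag{2.2}$$

**Lemma 2.1.** *Let $\varepsilon>0$, and let $(X,F)$ be a smooth solution of (2.1) which satisfies (2.2) at $s=0$. Then (2.2) holds for all $s$. Wherever $\gamma:=X_u\cdot X_v+\varepsilon F_uF_v<0$, the map*

$$(u,v,x_2)\mapsto\big(t,\,x_1,\,x_2;\ \sqrt\varepsilon F\cos2mx_2,\ \sqrt\varepsilon F\sin2mx_2,\ z_1,\ z_2\big)\tag{2.3}$$

*is a timelike immersion with zero mean curvature.*

*Proof.* Put $f=\sqrt\varepsilon F$ and $Z=(X,f)\in\mathbb R^{1+4}$, and regard $R$ as a function of $f$. Then (2.1) is equivalent to

$$(RZ_u)_v+(RZ_v)_u=R'(f)\,\gamma\,(0,1).$$

Taking the product with $Z_u$ gives $(R\,Z_u\cdot Z_u)_v=0$. Similarly $(R\,Z_v\cdot Z_v)_u=0$. This proves (2.2).

The metric induced by (2.3) is therefore $2\gamma\,du\,dv+R^2dx_2^2$. Its wave operator is

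$$(R\gamma)^{-1}\big(\partial_uR\,\partial_v+\partial_vR\,\partial_u\big)+R^{-2}\partial_{x_2}^2 .$$

Since $R'=4m^2f/R$, this operator annihilates $X$, $x_2$ and $fe^{2imx_2}$. Hence the mean curvature vanishes. ∎

### 2.2 The period map

At a time $s\in2\pi\mathbb Z$ we describe a solution of (2.1) by

$$p=(A,B)\in\mathcal X,\qquad Y=(F,F_s)\in\mathcal Y^2 .$$

Here $A$ is $X_u$ as a periodic function of $u$, and $B$ is $X_v$ as a periodic function of $v$.

For $\varepsilon=0$ we have $X_u=A(u)$ and $X_v=B(v)$ for all $s$, and

$$F_{uv}+m^2\Omega F=0,\qquad \Omega(u,v):=-2A(u)\cdot B(v).\tag{2.4}$$

Equivalently, $F_{ss}-F_{\sigma\sigma}+4m^2\Omega F=0$. Let $\mathcal M(p)$ be the evolution operator of (2.4) from $s=0$ to $s=2\pi$.

**Lemma 2.2.** *For data in a bounded subset of $\mathcal X\times\mathcal Y^2$ and for small $|\varepsilon|$, the solution of (2.1) exists on $0\le s\le2\pi$. It is smooth if the data are. On this interval $(F,F_s)$ is bounded in $\mathcal Y^2$, and $X_u-A(u)$ and $X_v-B(v)$ are $O(\varepsilon)$ in $H^1$. At $s=2\pi$,*

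$$p^+=p+\varepsilon\,\mathcal G(p,Y)+O(\varepsilon^2),\qquad Y^+=\mathcal M(p)Y+\varepsilon\,\mathcal C(p,Y)+O(\varepsilon^2).\tag{2.5}$$

*The maps $\mathcal G$ and $\mathcal C$ are smooth, and they are homogeneous polynomials in $Y$ of degrees two and three. The $A$-component of $\mathcal G$ is*

$$-m^2\int_{-u}^{4\pi-u}\big((F^2)_vA(u)+(F^2)_uB(v)\big)\,dv,\tag{2.6}$$

*where $F$ solves (2.4) with data $Y$. The $B$-component is obtained by exchanging $u$ with $v$ and $A$ with $B$.*

*Proof.* In the unknowns $(X_u,X_v,F,F_u,F_v)$, (2.1) is a system of transport equations with constant speeds. Its right side is a smooth map on the algebra $H^1(\mathbb T)$, and for $\varepsilon=0$ it is globally solvable. Hence the solution exists for small $|\varepsilon|$ and depends smoothly on $(p,Y,\varepsilon)$, with derivatives bounded on bounded sets. Higher regularity persists because these unknowns are bounded.

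Taylor expansion in $\varepsilon$ gives (2.5), and integration along $u=\text{const}$ gives (2.6). The degrees follow from the invariance of (2.1) under $(F,\varepsilon)\mapsto(\rho F,\rho^{-2}\varepsilon)$. ∎

## 3. The Klein–Gordon equation on a periodic string

### 3.1 Invariant norms

Equation (2.4) is well posed in $\mathcal Y^0$, $\mathcal Y^1$ and $\mathcal Y^2$, and it conserves

$$\omega(Y,\tilde Y)=\int_{\mathbb T}(F_s\tilde F-F\tilde F_s)\,d\sigma .$$

This form identifies $\mathcal Y^1$ with the dual of $\mathcal Y^0$. The free wave flow over time $2\pi$ is $(F,F_s)\mapsto(F+2\pi\langle F_s\rangle,F_s)$. By Duhamel's formula, $\mathcal N:=\mathcal M-\mathrm{Id}$ is therefore bounded from $\mathcal Y^j$ to $\mathcal Y^{j+1}$ for $j=0,1$, and it depends smoothly on $p$. Set

$$\mathcal Q_p(Y)=-\omega(\mathcal NY,Y),\qquad Y\in\mathcal Y^0 .$$

This quadratic form is invariant under $\mathcal M$.

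Let $\mathcal O$ be the set of $p\in\mathcal X$ with the following four properties.

(a) $\Omega>0$.

(b) $\mathcal Q_p(Y)\ge c\|Y\|_{\mathcal Y^0}^2$ for some $c>0$.

(c) On the complexification of $\mathcal Y^1$, $\mathcal M$ has a simple eigenvalue $\lambda=e^{i\vartheta}$ with $0<\vartheta<\pi/4$. The spectrum other than $\lambda,\bar\lambda$ lies in $\{|\arg|<\vartheta\}$.

(d) The corresponding solution $\Phi$ of (2.4) has nonzero mean on $s=0$.

We normalize this mean to be $1$. We also write $\Phi$ for the Cauchy data of this solution, and we call it the top mode.

**Lemma 3.1.** *Suppose that (a) and (b) hold. Then $\mathcal N:\mathcal Y^j\to\mathcal Y^{j+1}$ is an isomorphism for $j=0,1$, and*

$$\|Y\|_p:=\mathcal Q_p(\mathcal N^{-2}Y)^{1/2}$$

*is an equivalent Hilbert norm on $\mathcal Y^2$. It satisfies*

$$\|\mathcal M(p)Y\|_p=\|Y\|_p,\qquad \|Y\|_{p'}\le(1+C\|p'-p\|_{\mathcal X})\|Y\|_p\tag{3.1}$$

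*for $p'$ near $p$, with $C$ locally uniform. The spectrum of $\mathcal M$ is the same on the three spaces and lies on the unit circle.*

*Moreover, $\mathcal O$ is open, $\lambda$ and $\Phi\in\mathcal Y^2$ depend smoothly on $p\in\mathcal O$, and $|\Phi|^2$ is $2\pi$-periodic in $u$ and in $v$.*

*Proof.* The case $j=0$ is the Lax–Milgram lemma. For $j=1$ it suffices to show that $Y\in\mathcal Y^0$ and $\mathcal NY\in\mathcal Y^2$ imply $Y\in\mathcal Y^1$.

By Duhamel's formula,

$$F=\alpha(u)+\beta(v)+F',\qquad \alpha,\beta\in L^2(\mathbb T),\quad F'\in C([0,2\pi];H^1).$$

Integrating (2.4) along $u=\text{const}$ gives

$$F_u|_{s=2\pi}-F_u|_{s=0}=-4\pi m^2\Big(\alpha(u)\langle\Omega\rangle_v-2A(u)\cdot\langle B\beta\rangle\Big)-m^2\int_{-u}^{4\pi-u}\Omega F'\,dv .$$

The left side and the last two terms belong to $H^1$. The function $\langle\Omega\rangle_v$ is positive and belongs to $H^1$. Hence $\alpha\in H^1$, and in the same way $\beta\in H^1$. Thus $Y\in\mathcal Y^1$.

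The operator $\mathcal N$ commutes with $\mathcal M$, and both $\mathcal N$ and $\mathcal Q_p$ are smooth in $p$. This gives (3.1) and the statement on the spectrum. Openness and smoothness follow from the perturbation theory of simple eigenvalues.

Finally, the shift $(u,v)\mapsto(u,v+2\pi)$ acts on the solutions of (2.4), and its square is $\mathcal M$. Since $\lambda$ is simple, the shift multiplies $\Phi$ by a square root of $\lambda$, which has modulus one. Periodicity in $u$ then follows from periodicity in $\sigma$. ∎

### 3.2 Estimates of the top mode

Fix $E>1$. In this subsection $\Omega$ has the form

$$\Omega=a(u)a(v)\big(1+e(U)e(V)\big),\qquad U=\int_0^ua,\quad V=\int_0^va,\tag{3.2}$$

where $a,e\in H^1(\mathbb T)$, $a>0$, $\langle a\rangle=1$ and $0\le e\le2E$. In the variables $(U,V)$, equation (2.4) becomes

$$F_{UV}+m^2\big(1+e(U)e(V)\big)F=0 .$$

**Lemma 3.2.** *There is $m_0(E)>0$ such that (a), (b) and (c) hold for $m\le m_0(E)$. Moreover, $\lambda$ is the only eigenvalue with $\operatorname{Im}\lambda>2\pi m$.*

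*Proof.* The change of variables $(u,v)\mapsto(U,V)$ preserves $\omega$ and the period shifts. By the energy estimate, it identifies the two copies of $\mathcal Y^1$ with equivalent norms. By duality, it does the same for $\mathcal Y^0$. We may therefore assume $a=1$, so that $1\le\Omega\le1+4E^2$. Put $l=2m$. The constants below depend only on $E$.

Let $F$ solve (2.4) with data $Y$ at $s=0$. Let $F^0$ be the free wave with data $Y$ at $s=2\pi$. Since $\frac d{ds}\omega(F,F^0)=-l^2\int\Omega FF^0d\sigma$, we obtain

$$\mathcal Q_p(Y)=4\pi^2\langle F_s\rangle^2+l^2\int_0^{2\pi}\!\!\int_{\mathbb T}\Omega FF^0\,d\sigma\,ds,$$

where $\langle F_s\rangle$ is taken at $s=0$. With $\|Y\|=\|Y\|_{\mathcal Y^0}$, we have

$$\iint(F^0)^2\ge c\|Y\|^2,\qquad \sup_s\|F-F^0\|_{L^2}\le C|\langle F_s\rangle|+Cl^2\|Y\| .$$

It follows that

$$\mathcal Q_p(Y)\ge4\pi^2\langle F_s\rangle^2+l^2\big(c\|Y\|^2-C|\langle F_s\rangle|\,\|Y\|-Cl^2\|Y\|^2\big).$$

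For small $l$ this proves (b).

For (c), write $Y=(y_1,y_2,Y')$. Here $y_1=\langle F\rangle$, $y_2=\langle F_s\rangle/l$, and $Y'$ is the part of $Y$ with zero mean. Use the norm $|y_1|+|y_2|+\|Y'\|_{\mathcal Y^1}$. Duhamel's formula gives

$$\mathcal N=2\pi l\,(\mathcal N_0+O(l)),\qquad \mathcal N_0(y_1,y_2,Y')=\big(y_2,\,-\langle\Omega\rangle y_1-\Lambda_0Y',\,0\big),$$

where $\Lambda_0$ is a linear functional of norm at most $C$.

The spectrum of $\mathcal N_0$ consists of $0$ and the simple eigenvalues $\pm i\langle\Omega\rangle^{1/2}$. Its resolvent is uniformly bounded at distance at least $1/10$ from these points. For small $l$, the spectrum of $\mathcal N/(2\pi l)$ therefore lies within $1/10$ of them, with exactly one simple eigenvalue near each nonzero point. Since the spectrum of $\mathcal M$ lies on the unit circle, the lemma follows. ∎

Define

$$L=\langle e\rangle,\qquad \kappa=\sum_{n\ne0}\frac{|\hat e_n|^2}{n^2}.$$

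**Lemma 3.3.** *Let $m\le\min(m_0(E),1/100)$, and let $L$ be small, locally uniformly in $m$. Then $p\in\mathcal O$, and*

$$\lambda=e^{4\pi i\mu},\qquad \Phi=c_1e^{i\mu(U+V)}\psi(U,V),\qquad \tfrac12\le|c_1|\le2 .$$

*Here $\mu$ is real, $\psi\in C^1(\mathbb T^2)$ and $\psi(U,V)=\psi(V,U)$. If $e$ is $\pi$-periodic, then $\psi$ is $\pi$-periodic in each variable. If $e$ is smooth, then so is $\psi$. Furthermore,*

$$\mu^2/m^2=1+L^2+2m^4\kappa^2(1+O(m))+O_m(L^6).\tag{3.3}$$

*The function $w(U):=-\langle e(V)|\psi(U,V)|^2\rangle_V$ is of class $C^2$ and satisfies*

$$|w'|+|w''|\le C(m,E),\qquad e\,w'=\partial_U\langle|\psi|^2\rangle_V .\tag{3.4}$$

*On any interval where $e=0$,*

$$w''=-4m^4L\kappa\,(1+O(m))+O_m(L^5).\tag{3.5}$$

*The constants in $O(m)$ are absolute.*

*Proof.* **Step 1. Construction.** Write $e\otimes e=e(U)e(V)$ and

$$\Delta_\mu(n,k)=(n+\mu)(k+\mu)-m^2 .$$

If $\psi$ is doubly periodic with mean $1$, then $e^{i\mu(U+V)}\psi$ solves (2.4) precisely when

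$$\psi=1+m^2\mathcal K_\mu\big((e\otimes e)\psi\big),\qquad \mu^2=m^2\big(1+\langle(e\otimes e)\psi\rangle\big).\tag{3.6}$$

Here $\mathcal K_\mu$ is the Fourier multiplier equal to $1/\Delta_\mu$ for $(n,k)\ne0$ and to $0$ at the origin.

For complex $\mu$ with $|\mu-m|\le m/10$ and for $(n,k)\ne0$, we have $|\Delta_\mu|\ge c_m(1+|n|)(1+|k|)$. Also

$$\frac1{\Delta_\mu}=\frac1{(n+\mu)(k+\mu)}+\frac{m^2}{(n+\mu)(k+\mu)\Delta_\mu}.$$

The first term has a bounded kernel, and the second is summable. Thus $\mathcal K_\mu:L^1\to C^0$ is bounded and analytic in $\mu$.

Since $\langle e\otimes e\rangle=L^2$, (3.6) is solved by contraction for small $L$. In the supremum norm,

$$\mu=m+O_m(L^2),\qquad \psi=1+\psi_1+O_m(L^4),\qquad \psi_1:=m^2\mathcal K_m(e\otimes e)=O_m(L^2).\tag{3.7}$$

The symmetry and the $\pi$-periodicity of $\psi$ follow from uniqueness.

Let $S=(\partial_V+i\mu)^{-1}$, which maps $L^1(\mathbb T)$ to $C^0(\mathbb T)$, and let $\mathcal T_\mu=-i\mu-m^2S$. The equation can be written as

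$$\psi_U=\mathcal T_\mu\psi-m^2e(U)\,S(e\psi),\tag{3.8}$$

and there is a symmetric formula for $\psi_V$. Hence $\psi\in C^1$, and $\psi$ is smooth if $e$ is.

We have found an eigenfunction of $\mathcal M$ with eigenvalue $e^{4\pi i\mu}$. By Lemmas 3.1 and 3.2, $\mu$ is real and $e^{4\pi i\mu}=\lambda$. On $s=0$ we have $|U+V|\le2\pi$, so $e^{i\mu(U+V)}\psi$ is close to $1$ there. This gives (d) and the bounds on $c_1$.

**Step 2. Proof of (3.4).** Since $\mu$ is real, $S$ is skew-adjoint. Thus the last term of (3.8) does not contribute to $w'$, and

$$w'=-2\operatorname{Re}\langle e\bar\psi\,\mathcal T_\mu\psi\rangle_V .\tag{3.9}$$

By (3.8), $\psi_U$ is continuous and bounded by $C(m,E)$. This proves that $w\in C^2$ and gives the first part of (3.4).

Next write (3.8) as $\psi_U=-i\mu\psi-m^2S((1+e\otimes e)\psi)$. Skew-adjointness gives

$$\langle(1+e\otimes e)\,\partial_U|\psi|^2\rangle_V=0,$$

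which is the second part of (3.4).

**Step 3. Proof of (3.3).** By (3.6) and (3.7),

$$\frac{\mu^2}{m^2}=1+L^2+m^2\sum_{(n,k)\ne0}\frac{|\hat e_n|^2|\hat e_k|^2}{nk+m(n+k)}+O_m(L^6).$$

Only the part of the coefficient that is even in both $n$ and $k$ contributes. On the axes this part vanishes. Off the axes, put $\alpha=1/n$ and $\beta=1/k$, so that the coefficient is $\alpha\beta/(1+m\alpha+m\beta)$.

For a smooth function $G(\alpha,\beta)$, the part of $G$ that is odd in both variables equals $\alpha\beta\,\partial_\alpha\partial_\beta G$, with the derivative taken at an intermediate point. Hence the relevant part of the coefficient is $2m^2\alpha^2\beta^2(1+O(m))$. This proves (3.3).

**Step 4. Proof of (3.5).** Where $e(U)=0$, (3.8) and (3.9) give

$$w''=-2\operatorname{Re}\big\langle e\,\big(|\mathcal T_\mu\psi|^2+\bar\psi\,\mathcal T_\mu^2\psi\big)\big\rangle_V .$$

The operator $\mathcal T_m$ has symbol $-imk/(k+m)$, so $\mathcal T_m1=0$. By (3.7),

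$$\mathcal T_\mu\psi=O_m(L^2),\qquad \mathcal T_\mu^2\psi=\mathcal T_m^2\psi_1+O_m(L^4).$$

Consequently,

$$w''=2m^4\sum_{k\ne0}\sum_{n}b(n,k)\,|\hat e_k|^2\operatorname{Re}(\hat e_ne^{inU})+O_m(L^5),$$

where

$$b(n,k)=\frac{k^2}{(k+m)^2\,(nk+m(n+k))}.$$

Again only the part of $b$ that is even in both variables contributes.

- For $n=0$ we have $b=\beta m^{-1}(1+m\beta)^{-2}$. Its even part is $-2\beta^2(1+O(m))$.
- For $n\ne0$ we have $b=\alpha\beta(1+m\beta)^{-2}(1+m\alpha+m\beta)^{-1}$. As in Step 3, its doubly even part is $O(m^2\alpha^2\beta^2)$.

Since $\hat e_0=L$ and $|\hat e_n|\le L$, (3.5) follows. ∎

## 4. Averaging

On $\mathcal O$ we introduce the averaged equation

$$\dot p=\mathcal V(p):=\Big(-\partial_u\langle|\Phi|^2B\rangle_v,\ -\partial_v\langle|\Phi|^2A\rangle_u\Big).\tag{4.1}$$

Insert $Y=c\Phi+\bar c\bar\Phi$ in (2.6) and average over the argument of $c$. This replaces $F^2$ by $2|c|^2|\Phi|^2$, which is doubly periodic. The first term of (2.6) then drops out, and we obtain

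$$\frac1{2\pi}\int_0^{2\pi}\mathcal G\big(p,2\operatorname{Re}(ce^{i\theta}\Phi)\big)\,d\theta=8\pi m^2|c|^2\,\mathcal V(p).\tag{4.2}$$

In particular, $\mathcal V:\mathcal O\to\mathcal X$ is smooth.

**Lemma 4.1.** *The eigenvalue $\lambda$ is constant along solutions of (4.1).*

*Proof.* Differentiating (2.4) along the solution gives

$$\frac d{ds}\omega(\dot\Phi,\bar\Phi)=-4m^2\int_{\mathbb T}\dot\Omega|\Phi|^2d\sigma .$$

At $s=2\pi$, the data of $\dot\Phi$ are $\dot\lambda\Phi+\lambda\dot\Phi$. Integration over a period therefore yields

$$\dot\lambda\bar\lambda\,\omega(\Phi,\bar\Phi)=-16\pi^2m^2\langle\dot\Omega|\Phi|^2\rangle .$$

Here $\omega(\Phi,\bar\Phi)\ne0$, because

$$-\operatorname{Re}\big((\lambda-1)\,\omega(\Phi,\bar\Phi)\big)=\mathcal Q_p(\operatorname{Re}\Phi)+\mathcal Q_p(\operatorname{Im}\Phi)>0 .$$

Now $\dot\Omega=-2\dot A\cdot B-2A\cdot\dot B$. With $W=\langle|\Phi|^2B\rangle_v$, (4.1) gives

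$$\langle\dot A\cdot B\,|\Phi|^2\rangle=-\langle W_u\cdot W\rangle_u=0 .$$

The term containing $\dot B$ vanishes in the same way. ∎

**Lemma 4.2.** *Let $p(\tau)\in\mathcal O$, $0\le\tau\le\tau_1$, solve (4.1). Let $(p_j,Y_j)$ be the iterates of the period map (2.5), with*

$$p_0=p(0)+O(\varepsilon),\qquad Y_0=2\operatorname{Re}\Phi(p(0))+O(\varepsilon).$$

*Then for small $\varepsilon>0$ there is an integer $j_*\le C/\varepsilon$ such that the iterates exist for $j\le j_*$. They satisfy*

$$\|Y_j\|_{\mathcal Y^2}\le C,\qquad \operatorname{dist}\big(p_j,\,p([0,\tau_1])\big)\le C\varepsilon,\qquad p_{j_*}=p(\tau_1)+O(\varepsilon).$$

*Proof.* Let $\Pi(p)$ be the spectral projection of $\mathcal M(p)$ for $\{\lambda,\bar\lambda\}$, and let $\Pi'=\mathrm{Id}-\Pi$. Write

$$Y=c\Phi+\bar c\bar\Phi+r,\qquad r=\Pi'Y .$$

We work in a small neighborhood of the compact curve $p([0,\tau_1])$, with $c$ and $r$ bounded. All constants are uniform there. By (2.5),

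$$
\begin{aligned}
c^+&=\lambda c+\varepsilon P(p,c)+O(\varepsilon\|r\|+\varepsilon^2),\\
r^+&=\mathcal Mr+\varepsilon\sum_{i+k=3}R_{ik}(p)\,c^i\bar c^k+O(\varepsilon\|r\|+\varepsilon^2),
\end{aligned}
$$

where $P$ is a homogeneous cubic polynomial in $(c,\bar c)$. The sum in the second line is the value at $r=0$ of

$$\Pi'\mathcal C+(D\Pi'\cdot\mathcal G)\,\mathcal MY .$$

Since $\Pi\,(D\Pi')\,\Pi=0$, each $R_{ik}$ lies in the range of $\Pi'$.

**Step 1. The remainder $r$.** By (c), none of $\lambda^{\pm1},\lambda^{\pm3}$ belongs to the spectrum of $\mathcal M$ on the range of $\Pi'$. We may therefore set

$$\tilde r=r-\varepsilon\sum_{i+k=3}(\lambda^{i-k}-\mathcal M)^{-1}R_{ik}\,c^i\bar c^k .$$

Then $\tilde r^+=\mathcal M\tilde r+O(\varepsilon\|\tilde r\|+\varepsilon^2)$. Since $p^+-p=O(\varepsilon)$, (3.1) gives

$$\|\tilde r^+\|_{p^+}\le(1+C\varepsilon)\|\tilde r\|_p+C\varepsilon^2 .$$

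Initially $r=O(\varepsilon)$. Hence $r_j=O(\varepsilon)$ as long as $j\varepsilon$ is bounded and the iterates stay in the region considered.

**Step 2. The slow variables.** Put $I=|c|^2$ and $Z=(p,I)$. By Step 1,

$$Z^+=Z+\varepsilon\sum_{i+k\in\{2,4\}}H_{ik}(p)\,c^i\bar c^k+O(\varepsilon^2).$$

By (c), $\lambda^2\ne1$ and $\lambda^4\neq1$. Thus we can define

$$\tilde Z=Z-\varepsilon\sum_{i\ne k}\frac{H_{ik}\,c^i\bar c^k}{\lambda^{i-k}-1}.$$

Using (4.2), we find

$$\tilde Z^+=\tilde Z+\varepsilon\bar H(\tilde Z)+O(\varepsilon^2),\qquad \bar H(p,I)=\big(8\pi m^2I\,\mathcal V(p),\ I^2\beta_0(p)\big),$$

for a smooth real function $\beta_0$. Up to an error $O(\varepsilon^2)$ per step, this is Euler's scheme for $dZ/d\theta=\bar H(Z)$.

Consider the solution of this equation starting at $(p(0),1)$. In the time $d\tau=8\pi m^2I\,d\theta$, its first component is $p(\tau)$, and $I$ solves a linear equation. Hence $I$ stays in a compact subset of $(0,\infty)$, and $\tau_1$ is reached at a finite time $\theta_1$.

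The discrete Gronwall inequality now gives $Z_j=Z(j\varepsilon)+O(\varepsilon)$. By induction on $j$, the iterates stay in the region considered for $j\varepsilon\le\theta_1$. We take $j_*=\lfloor\theta_1/\varepsilon\rfloor$. ∎

## 5. Concentration for the averaged equation

Fix an even function $\chi\in C^\infty(\mathbb T)$ such that

$$\chi(u+\pi)=-\chi(u),\qquad 0<\chi\le1\ \text{ on }(-1,1),\qquad \chi=0\ \text{ on }[1,\pi-1].$$

Put $h=\delta\chi$, with $0<\delta<1$. For a positive $\pi$-periodic function $a\in H^1(\mathbb T)$ with $\langle a\rangle=1$, define $p[a]=(A,B)$ by

$$A=\Big(a,\ \frac{h^2}a,\ h,\ 0\Big),\qquad B=\Big(\frac{h^2}a,\ a,\ 0,\ h\Big).\tag{5.1}$$

Both vectors are null, and $\Omega$ has the form (3.2) with

$$e(U(u))=\frac{h(u)^2}{a(u)^2},\qquad L=\Big\langle\frac{h^2}a\Big\rangle .$$

**Lemma 5.1.** *Under the assumptions of Lemma 3.3, the curve $p[a(\tau)]$ solves (4.1) if*

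$$\partial_\tau a=|c_1|^2\,w'(U)\,a .\tag{5.2}$$

*Equation (5.2) is a smooth differential equation in $H^1$. It preserves $\pi$-periodicity, $\langle a\rangle$ and $L$.*

*Proof.* The function $|\psi|^2$ is $\pi$-periodic in $v$, and $h$ is antiperiodic. Hence $\langle|\psi|^2h\rangle_v=0$. Using $dV=a\,dv$, we get

$$\langle|\psi|^2B\rangle_v=\big(-w(U),\ \langle|\psi|^2\rangle_V,\ 0,\ 0\big).$$

By (3.4), the $A$-component of $\mathcal V(p[a])$ is therefore

$$|c_1|^2\,w'(U)\,a\,\big(1,\,-e(U),\,0,\,0\big).$$

This is the derivative of $A$ in (5.1) along (5.2). The $B$-component is treated in the same way, by the symmetry of $\psi$.

The right side of (5.2) is a component of $\mathcal V(p[a])$, so it is smooth in $H^1$. It is also $\pi$-periodic. Finally, $\mathcal V$ has zero mean, so $\langle A^-\rangle=\langle a\rangle$ and $\langle A^+\rangle=L$ are conserved. ∎

**Lemma 5.2.** *Given $E>1$, let $m$ be small depending on $E$. Let $\delta$ be small, locally uniformly in $m$. Then the solution of (5.2) with $a(0)=1$ reaches $\max e=E$ at a finite time $\tau_1$, and $p[a(\tau)]\in\mathcal O$ for $0\le\tau\le\tau_1$.*

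*Proof.* Suppose that $\max e<E$ throughout the maximal interval of existence. Lemma 3.3 then applies, with the constant $L=\delta^2\langle\chi^2\rangle$. Since $\frac14\le|c_1|^2\le4$, we may remove this factor by a change of time. Then

$$\partial_\tau\log a=w'(U),\qquad \partial_\tau\partial_u\log a=w''(U)\,a .\tag{5.3}$$

By (3.4), the functions $a$, $1/a$ and $\partial_ua$ are bounded on bounded time intervals. So is the $H^1$ norm of $\partial_\tau a$. Hence the solution exists for all $\tau\ge0$.

**Step 1. The velocity is uniformly concave in the gap.** Initially $\kappa=c_\chi L^2$, where $c_\chi>0$ depends only on $\chi$. By Lemma 4.1, $\mu$ is constant. Thus (3.3) gives

$$\kappa(\tau)^2(1+O(m))=c_\chi^2L^4(1+O(m))+O_m(L^6).$$

Taking first $m$ and then $\delta$ small, we obtain $\kappa(\tau)\ge\frac12c_\chi L^2$ for all $\tau$. Since $e=0$ on $U([1,\pi-1])$, (3.5) yields

$$w''\le-c_0:=-m^4c_\chi L^3\quad\text{on }U([1,\pi-1]),\qquad\text{for all }\tau\ge0.\tag{5.4}$$

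**Step 2. One end of the gap is compressed.** Let

$$J_1=[1,\pi/2],\qquad J_2=[\pi/2,\pi-1],\qquad \ell_i(\tau)=\int_{J_i}a\,du .$$

By (5.3), $\frac d{d\tau}\log\ell_i$ is the mean of $w'$ over $U(J_i)$. These two intervals are adjacent, and their midpoints are at distance $(\ell_1+\ell_2)/2$. So (5.4) gives

$$\frac d{d\tau}\log\frac{\ell_2}{\ell_1}\le-\frac{c_0}2(\ell_1+\ell_2)\le-\frac{c_0}2\ell_1 .$$

Since $\ell_1(0)=\ell_2(0)$, it follows that

$$\ell_2(\tau)\le\ell_1(\tau)\exp\Big(-\frac{c_0}2\int_0^\tau\ell_1\Big),\qquad\text{and hence}\qquad \int_0^\infty\ell_2\,d\tau\le\frac2{c_0}.$$

By (5.3) and (5.4), $a$ is nonincreasing in $u$ on $[1,\pi-1]$. At $u_*=\pi-1$ we therefore have $a\le\ell_2/|J_2|$, and so

$$\int_0^\infty a(\tau,u_*)\,d\tau<\infty.\tag{5.5}$$

**Step 3. The compression reaches the wave.** Put $\Lambda(\tau,u)=\int_0^\tau a(\tau',u)\,d\tau'$. By (5.3) and (3.4),

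$$|\partial_ua|\le Ca\Lambda=C\Lambda\,\partial_\tau\Lambda .$$

Integration in time gives $|\partial_u\Lambda|\le\frac C2\Lambda^2$. That is,

$$|\partial_u(1/\Lambda)|\le C/2,$$

with $C$ independent of $\tau$. Together with (5.5), this shows that $\int_0^\infty a(\tau,u)\,d\tau<\infty$ for all $u$ close to $u_*$.

Choose such a $u>u_*$. Then $h(u)\ne0$, and $e<E$ implies $a(\tau,u)\ge|h(u)|/\sqrt E$ for all $\tau$. This is a contradiction. ∎

## 6. Proof of Theorem 1.1

It suffices to construct the solution for $d=2$ and $q=4$. In the other cases we take it independent of $x_3,\dots,x_d$ and set the remaining components equal to zero.

The parameters are chosen in the following order.

1. Take $E=\Gamma+1$.
2. Take a large integer $K$, depending on $E$.
3. Take $\delta$ small, depending on $K$, $N$ and $\varepsilon_0$. Set
$$L=\delta^2\langle\chi^2\rangle,\qquad m=\frac1{2K(1-L)}\in\Big[\frac1{2K},\frac1K\Big].$$
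4. Let $p(\tau)=p[a(\tau)]$, $0\le\tau\le\tau_1$, be given by Lemma 5.2. Then take $\varepsilon>0$ small.

**Step 1. The initial data.** For $p(0)=p[1]$, the $t$-components and $x_1$-components of $A$ and $B$ are

$$A^t=B^t=\tfrac12(1+h^2),\qquad -A^{x_1}=B^{x_1}=\tfrac12(1-h^2).$$

Take $(F,F_s)=2\operatorname{Re}\Phi(p(0))$, which is smooth by Lemma 3.3. Replace the $x_1$-components by

$$A^{x_1}=-\sqrt{\tfrac14(1-h^2)^2-\varepsilon F_u^2},\qquad B^{x_1}=\sqrt{\tfrac14(1-h^2)^2-\varepsilon F_v^2}.$$

Then (2.2) holds at $s=0$.

On $s=0$ we have $X_\sigma=B(\sigma)-A(-\sigma)$. Since $h$ is even, $t_\sigma=0$. Since $h$ has zero mean, $z_1$ and $z_2$ are periodic. The increment of $x_1$ over a period is $2\pi(1-L)+O(\varepsilon)$.

Multiply $(A,B,F,F_s)$ by a constant $1+O(\varepsilon)$ so that this increment is exactly $2\pi(1-L)$. This preserves (2.2). The resulting data $(p_0,Y_0)$ satisfy the assumptions of Lemma 4.2. We integrate them with $t=0$ and $\langle z_1\rangle=\langle z_2\rangle=0$ on $s=0$.

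The image of (2.3) then has period $2\pi(1-L)$ in $x_1$ and period $2\pi K(1-L)$ in $x_2$. Take the $K$-fold cover in $x_1$ and dilate by the factor $2m$. We obtain a submanifold of $\mathbb R\times\mathbb T^2\times\mathbb R^4$.

At $t=0$ it is a graph, with smooth data satisfying

$$\|\phi_{(0)}\|_{H^{N+1}}+\|\phi_{(1)}\|_{H^N}\le C(N,K)\,\delta+C(N,K,\delta)\sqrt\varepsilon\le\varepsilon_0 .$$

The dilation does not affect the remaining assertions, so we continue in the original scale.

**Step 2. Proof of (i) and (iii).** By Lemmas 4.2 and 2.2, the solution of (2.1) is smooth for $0\le s\le2\pi(j_*+j_0)$. Here $j_0$ is any integer independent of $\varepsilon$.

During each period, $(X_u,X_v)$ is uniformly within $O(\varepsilon)$ of a point of the curve $p([0,\tau_1])$, and $F_u,F_v$ are bounded. From (5.1) and (3.2) we therefore get

$$\gamma\le-c,\qquad c\le t_u,\,t_v\le C,$$

with positive constants independent of $\varepsilon$. By Lemma 2.1, (2.3) is a smooth timelike immersion with zero mean curvature on the whole interval.

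Moreover, $t$ is increasing in $s$ at a rate bounded below, and its oscillation on each circle $s=\text{const}$ is bounded. Taking $j_0$ large, we ensure that the solution contains the entire level curve of $t$ through every point with $s\le2\pi(j_*+1)$.

Along these level curves, $dx_1/d\sigma=\mathcal J/t_s$, where

$$\mathcal J=2\big(t_u(x_1)_v-t_v(x_1)_u\big)=X_u^-X_v^+-X_u^+X_v^- .$$

Initially $\mathcal J>0$. During the period $2\pi j_*\le s\le2\pi(j_*+1)$, every pair $(u,v)\in\mathbb T^2$ occurs, and

$$\mathcal J=a(u)a(v)\big(1-e(U)e(V)\big)+O(\varepsilon),$$

with $a$ and $e$ evaluated at $\tau_1$. At a point where $e(U)=e(V)=E$, we get $\mathcal J<0$. Let $T_1$ be the value of $t$ at this point.

Let $T_*\in(0,T_1)$ be the first value of $t$ at which $\mathcal J$ vanishes. For $t<T_*$ the submanifold is the graph of a smooth solution $\phi$ of (1.1). At $t=T_*$, the level curve has a nonzero tangent vector whose $x_1$-component vanishes. Hence

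$$\|\partial_{x_1}\phi(t)\|_{L^\infty}\to\infty\qquad\text{as }t\uparrow T_* .$$

By uniqueness for (1.1), $T_*$ is the lifespan. This proves (i).

During the same period, the normal velocity satisfies

$$\frac1{1-|\mathbf v|^2}=-g^{-1}(dt,dt)=-\frac{2t_ut_v}\gamma=\frac{(1+e(U))(1+e(V))}{1+e(U)e(V)}+O(\varepsilon).$$

At a point where $e(U)=E$ and $e(V)=0$, this exceeds $\Gamma$. This proves (iii).

**Step 3. Proof of (ii).** We use Cauchy stability [9] in the following form. Suppose that a quasilinear wave system with scalar principal part has a smooth solution on $[0,T]\times\mathbb T^d$, with the slices $t=\text{const}$ spacelike. Then all data close to its data in $H^{k+1}\times H^k$, where $k>d/2+1$, give solutions on $[0,T]$ that are close in the same norm. These solutions are smooth if the data are.

Now let $d$ and $q$ be general. Parametrize the submanifold of Step 2 as $(t,Z(t,y))$, with $0\le t\le T_1$ and $y\in\mathbb T^d$. Write nearby submanifolds as $(t,Z+\xi)$, where $\xi$ is normal to the slice $Z(t,\cdot)$ in $\mathbb T^d\times\mathbb R^q$.

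The bundle of such vectors $\xi$ is trivial, because the initial slice is a graph. It is also transversal to the submanifold. The vanishing of the mean curvature therefore takes the form

$$g^{\alpha\beta}(t,y,\xi,\partial\xi)\,\partial^2_{\alpha\beta}\xi=\mathcal F(t,y,\xi,\partial\xi),$$

and $\xi=0$ is a solution.

Smooth data for (1.1) that are close to $(\phi_{(0)},\phi_{(1)})$ in $H^{d+5}\times H^{d+4}$ give data for $\xi$ that are small in $H^{d+4}\times H^{d+3}$. The perturbed submanifold thus exists up to $T_1$ and is $C^1$-close to the original one.

The Jacobian of its projection to $\mathbb T^d$ is positive at $t=0$ and negative somewhere at $t=T_1$. At the first time when this Jacobian vanishes, the slope of the graph becomes infinite, as in Step 2. This proves (ii) and completes the proof of Theorem 1.1. ∎

## References

[1] P. Allen, L. Andersson, J. Isenberg, *Timelike minimal submanifolds of general co-dimension in Minkowski space time*, J. Hyperbolic Differ. Equ. 3 (2006), 691–700.

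[2] H. Bahouri, A. Marachli, G. Perelman, *Blow up dynamics for the hyperbolic vanishing mean curvature flow of surfaces asymptotic to Simons cone*, arXiv:1902.07027.

[3] P. Bizoń, A. Rostworowski, *Weakly turbulent instability of anti-de Sitter spacetime*, Phys. Rev. Lett. 107 (2011), 031102.

[4] S. Brendle, *Hypersurfaces in Minkowski space with vanishing mean curvature*, Comm. Pure Appl. Math. 55 (2002), 1249–1279.

[5] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Transfer of energy to high frequencies in the cubic defocusing nonlinear Schrödinger equation*, Invent. Math. 181 (2010), 39–113.

[6] J. Eggers, J. Hoppe, *Singularity formation for time-like extremal hypersurfaces*, Phys. Lett. B 680 (2009), 274–278.

[7] F. Hou, F. Tao, H. Yin, *Global existence and scattering of small data smooth solutions to a class of quasilinear wave systems on $\mathbb R^2\times\mathbb T$*, arXiv:2405.03242.

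[8] F. Hou, F. Tao, H. Yin, *Global existence and scattering of small data smooth solutions to quasilinear wave systems on $\mathbb R^2\times\mathbb T$, II*, arXiv:2412.07463.

[9] T. J. R. Hughes, T. Kato, J. E. Marsden, *Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity*, Arch. Rational Mech. Anal. 63 (1977), 273–294.

[10] B. Khesin, J. Lenells, G. Misiołek, *Generalized Hunter–Saxton equation and the geometry of the group of circle diffeomorphisms*, Math. Ann. 342 (2008), 617–656.

[11] M. G. Krein, *Foundations of the theory of $\lambda$-zones of stability of a canonical system of linear differential equations with periodic coefficients*, Amer. Math. Soc. Transl. (2) 120 (1983), 1–70.

[12] H. Lindblad, *A remark on global existence for small initial data of the minimal surface equation in Minkowskian space time*, Proc. Amer. Math. Soc. 132 (2004), 1095–1102.

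[13] A. Maspero, F. Murgante, *One dimensional energy cascades in a fractional quasilinear NLS*, preprint (2024).

[14] G. Moschidis, *A proof of the instability of AdS for the Einstein-massless Vlasov system*, Invent. Math. 231 (2023), 467–672.

[15] L. Nguyen, G. Tian, *On smoothness of timelike maximal cylinders in three dimensional vacuum spacetimes*, arXiv:1201.5183.

[16] J. A. Sanders, F. Verhulst, J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed., Springer, 2007.
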